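\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tmin}{\mathrm{T_{min}}}

\title[Small volume and large return time by rescaling]{Small contact volume and large return time by rescaling a contact form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Sa\u glam: in dimension at least five, every co-oriented contact structure on a closed manifold has contact forms of arbitrarily small volume with a global hypersurface of section whose return time and boundary periods are at least one. The forms are obtained by dividing a form adapted to an open book by a function. The proof uses no induction on the dimension, no uniqueness theorem for supported contact structures and no earlier result on the systolic ratio. Along the way we reprove that the contact systolic ratio is unbounded in every dimension at least three, by an elementary argument with flow boxes.
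\end{abstract}

\maketitle

\section{Introduction and the results}

Let $(V,\xi)$ be a closed co-oriented contact manifold of dimension $2n+1$. By a \emph{contact form} on $(V,\xi)$ we mean a 1-form $\alpha$ that defines $\xi$ with its co-orientation. Two such forms differ by a positive factor, and we write $\alpha'<\alpha$ if $\alpha'/\alpha<1$ everywhere. The \emph{contact volume} of $\alpha$ is $\vol(\alpha)=\int_V\alpha\wedge(d\alpha)^n$, and its \emph{Reeb vector field} $R_\alpha$ is the solution of $\imath_{R_\alpha}d\alpha=0$, $\alpha(R_\alpha)=1$. We write $\Tmin(\alpha)$ for the infimum of the periods of the closed Reeb orbits, with the value $+\infty$ if there are none.

A compact hypersurface $F\subset V$ with interior $F^\circ$ is a \emph{global hypersurface of section} for a flow if
\begin{enumerate}[label=(gs\arabic*)]
\item\label{gs1} the flow preserves $\partial F$,
\item\label{gs2} it crosses $F^\circ$ transversely,
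\item\label{gs3} each orbit in $V\setminus\partial F$ meets $F^\circ$ both in the future and in the past.
\end{enumerate}
The \emph{first return time} $\tau(p)$ of $p\in F^\circ$ is the least positive time at which its orbit is in $F^\circ$ again. Our purpose is to give a simple proof of the main theorem of \cite{Sag20}.

\begin{thm}[Sa\u glam]\label{main}
Let $(V,\xi)$ be a closed co-oriented contact manifold with $\dim V\geq5$, and let $\varepsilon>0$. Then $(V,\xi)$ has a contact form $\alpha$ such that
\begin{itemize}
\item its Reeb flow has a global hypersurface of section $F$ with $\tau\geq1$ on $F^\circ$,
\item $\alpha|_{\partial F}$ is a contact form with $\Tmin(\alpha|_{\partial F})\geq1$,
\item $\vol(\alpha)\leq\varepsilon$.
\end{itemize}
\end{thm}

The theorem belongs to systolic geometry. Classical inequalities bound the length of the shortest closed geodesic on a surface in terms of its area, and one may ask whether the \emph{systolic ratio} $\Tmin(\alpha)^{n+1}/\vol(\alpha)$ is likewise bounded on a given contact manifold. Abbondandolo, Bramham, Hryniewicz and Salom\~ao showed that it is not, first for the tight 3-sphere \cite{ABHS18} and then for all contact 3-manifolds \cite{ABHS19}. Sa\u glam \cite{Sag18} treated higher dimensions. We also obtain a new proof of their combined result.

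\begin{thm}[\cite{ABHS19,Sag18}]\label{sys}
Every closed co-oriented contact manifold of dimension at least three has contact forms with $\Tmin\geq1$ and arbitrarily small volume.
\end{thm}

We derive both theorems from two key propositions. The first shrinks a contact form without creating short orbits.

\begin{prop}\label{shrink}
Let $\sigma_0$ be a contact form with $\Tmin(\sigma_0)>1$ on a closed manifold $M$ of dimension at least three. For every $\varepsilon>0$ there is a contact form $\sigma<\sigma_0$ with $\Tmin(\sigma)>1$ and $\vol(\sigma)\leq\varepsilon$.
\end{prop}

The second extends small contact forms from the binding of an open book, with uniform bounds. The terminology is recalled in the next section.

\begin{prop}\label{extend}
Let $F$ be a page of an open book supporting $(V,\xi)$, and let $K=\partial F$. There are a constant $C$ and a contact form $\sigma_0$ on $(K,\xi\cap TK)$ with $\Tmin(\sigma_0)>1$ for which the following holds. Every contact form $\sigma<\sigma_0$ is the restriction of a contact form $\alpha$ on $(V,\xi)$ whose Reeb flow has $F$ as a global hypersurface of section, with
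$$1\leq\tau\leq C\quad\text{and}\quad\vol(\alpha)\leq C\vol(\sigma).$$
\end{prop}

Theorem \ref{sys} is Proposition \ref{shrink} applied to a large multiple of any contact form. For Theorem \ref{main}, take a supporting open book (Theorem \ref{giroux}) and let $\sigma_0$ and $C$ be as in Proposition \ref{extend}. Since $\dim K\geq3$, Proposition \ref{shrink} gives $\sigma<\sigma_0$ with $\Tmin(\sigma)>1$ and $\vol(\sigma)\leq\varepsilon/C$. Its extension $\alpha$ has the three required properties.

Let us compare this with the earlier proofs. In \cite{ABHS19,Sag18} an open book is used to build a Reeb flow that is periodic on most of the manifold, and plugs are then inserted into invariant solid tori. The same plugs appear in the recent refinement \cite{GHS}. The proof of Theorem \ref{main} in \cite{Sag20} is an induction starting from \cite{ABHS19}. Each step glues a new contact form on an abstract open book and identifies its kernel with $\xi$ by means of ideal Liouville domains \cite{ILD}. In our proof the contact structure never changes. For Proposition \ref{shrink} we speed up an arbitrary nondegenerate Reeb flow inside long flow boxes. An orbit that meets a box must cross it, so we need not know which new orbits close up. For Proposition \ref{extend} we divide by a function that is, up to a cut-off and a constant, homogeneous under the Liouville flow of the pages. Beyond textbook material we use only the existence of supporting open books and the density of nondegenerate contact forms.

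Several ideas are borrowed. Reducing the problem to the binding is the strategy of \cite{Sag20} and \cite{AASS}. Filling a transversal with balls and removing volume by a radial modification over each ball goes back to the plugs of \cite{ABHS18,ABHS19,Sag18}. Prescribing Reeb dynamics in a Darboux chart through a conformal factor is the method of \cite{GRZ}. Our boxes are selected by the greedy procedure familiar from Rokhlin's lemma and the marker lemmas of ergodic theory. The normal form in Lemma \ref{binding} is due to Giroux, see \cite[Proposition 2]{DGZ}; we include a proof using the contact connection of \cite{Ler}.

\section{Rescalings and open books}

We begin with two facts about closed orbits on a closed manifold. First, $\Tmin$ is positive and is lower semicontinuous in the $C^\infty$-topology. Indeed, let $\alpha_j\to\alpha$, and let $p_j\to p$ be periodic points of $R_{\alpha_j}$ with periods $T_j\to T<\infty$. Some coordinate near $p$ increases strictly along $R_{\alpha_j}$ for all large $j$, so $T>0$. By continuity $p$ is a $T$-periodic point of $R_\alpha$.

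Second, a contact form is \emph{nondegenerate} if no closed Reeb orbit, simple or iterated, has $1$ as an eigenvalue of its linearized Poincar\'e map. Such a form has only finitely many closed orbits below any given period. The following is classical; see \cite[Appendix A]{ABW} for a proof.

\begin{thm}\label{generic}
On a closed contact manifold the nondegenerate contact forms are $C^\infty$-dense among all contact forms.
\end{thm}

Both of our constructions rest on one formula. Let $\alpha$ be a contact form and let $\theta$ be a real or circle valued function with $d\theta(R_\alpha)>0$. The 1-form $\alpha-d\theta/d\theta(R_\alpha)$ vanishes on $R_\alpha$, so there is a unique vector field $Y$ with
\begin{equation}\label{Y}
\alpha(Y)=0,\qquad \imath_Yd\alpha=\alpha-\frac{d\theta}{d\theta(R_\alpha)}.
\end{equation}
We call it the \emph{Liouville field} of $(\alpha,\theta)$, since it is the Liouville vector field of $\alpha$ on each level set of $\theta$. It does not change when $\alpha$ is multiplied by a positive constant.

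\begin{lem}\label{speed}
For every smooth positive function $H$,
$$d\theta(R_{\alpha/H})=\big(H-dH(Y)\big)\,d\theta(R_\alpha).$$
\end{lem}

\begin{proof}
Put $X=R_{\alpha/H}$, so that $\alpha(X)=H$. Evaluating the identity $H\,d(\alpha/H)=d\alpha-H^{-1}dH\wedge\alpha$ on $(Y,X)$ and using \eqref{Y}, we get
\[0=H-\frac{d\theta(X)}{d\theta(R_\alpha)}-dH(Y).\qedhere\]
\end{proof}

An \emph{open book} $(K,\theta)$ in $V$ consists of a closed submanifold $K$ of codimension two, the \emph{binding}, and a fibration $\theta:V\setminus K\to\R/2\pi\mathbb{Z}$. It is required that $K$ has a tubular neighbourhood $K\times D$, with $D\subset\mathbb{C}$ a disc about $0$, on which $\theta$ is the argument of the coordinate $z=x+iy=re^{i\theta}$ of $D$. The \emph{pages} $F_c=\theta^{-1}(c)\cup K$ are compact hypersurfaces with boundary $K$. The open book \emph{supports} $\xi$ if there is a contact form $\alpha$ on $(V,\xi)$ such that, with $\beta=\alpha|_K$ and with $V$ oriented by $\alpha\wedge(d\alpha)^n$,
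\begin{enumerate}[label=(ob\arabic*)]
\item\label{ob1} $d\theta\wedge(d\alpha)^n>0$ on $V\setminus K$,
\item\label{ob2} $\beta\wedge(d\beta)^{n-1}\wedge dx\wedge dy>0$ along $K$.
\end{enumerate}
In words, $d\alpha$ is positively symplectic on the interior of each page, and $\beta$ is a contact form that orients $K$ as the boundary of the pages. Contraction with $R_\alpha$ shows that every contact form satisfies
\begin{equation}\label{wedge}
d\theta\wedge(d\alpha)^n=d\theta(R_\alpha)\,\alpha\wedge(d\alpha)^n,
\end{equation}
so \ref{ob1} says that $d\theta(R_\alpha)>0$.

\begin{thm}[Giroux, Giroux--Mohsen; {\cite[Theorems 3 and 10]{Gir}}]\label{giroux}
Every closed co-oriented contact manifold has a supporting open book.
\end{thm}

\begin{lem}\label{binding}
Let $(K,\theta)$ support $(V,\xi)$. There are a contact form $\alpha$ on $(V,\xi)$, a closed tubular neighbourhood $N=K\times D$ with angular coordinate $\theta$, and a smooth function $A>0$ on $N$ with $A|_K=1$, such that
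\begin{enumerate}[label=\textup{(n\arabic*)}]
\item\label{n1} on $N\setminus K$ we have $\partial_rA>0$, and the Liouville field of $(\alpha,\theta)$ is $Y=-(A/\partial_rA)\,\partial_r$;
\item\label{n2} on $V\setminus K$ the function $d\theta(R_\alpha)$ lies between two positive constants.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha$ satisfy \ref{ob1} and \ref{ob2}. Shrink $D$ so that $\alpha$ restricts to a contact form $\beta_z$ on each slice $K\times\{z\}$. The kernels of the $\beta_z$ form a symplectic subbundle $\eta$ of $(\xi,d\alpha)$. Its symplectic complement $\eta^\perp\subset\xi$ is a plane field transverse to the slices, that is, a connection on $K\times D\to D$. Parallel transport along the segments from $0$ to $z$ depends smoothly on $z$. It therefore gives a new product structure, with the same function $z$, in which $\partial_r\in\eta^\perp$.

Now $\alpha(\partial_r)=0$, and $L_{\partial_r}\alpha=\imath_{\partial_r}d\alpha$ vanishes on $\eta$. So $\partial_r\beta_z$ is a multiple of $\beta_z$, whence $\beta_z=\beta/A$ for a smooth $A>0$ with $A|_K=1$. Thus $A\alpha=\beta+u_1dx+u_2dy$ with $xu_1+yu_2=0$. As $u_2$ vanishes on $\{x=0\}$, there is a smooth $u$ with $u_2=xu$ and $u_1=-yu$. This means $A\alpha=\beta+ur^2d\theta$. Along $K$ we have
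$$\alpha\wedge(d\alpha)^n=2nu\,\beta\wedge(d\beta)^{n-1}\wedge dx\wedge dy,$$
so $u>0$ near $K$ by \ref{ob2}. Taking $\sqrt u\,z$ as the new disc coordinate, we obtain a closed tubular neighbourhood $N$ on which
$$\alpha=\frac{\beta+r^2d\theta}{A},\qquad\text{and hence}\qquad \imath_{\partial_r}d\alpha=\frac{2r\,d\theta-(\partial_rA)\,\alpha}{A}.$$
Evaluating the second identity on $R_\alpha$ gives
\begin{equation}\label{angular}
d\theta(R_\alpha)=\frac{\partial_rA}{2r}.
\end{equation}
So $\partial_rA>0$ for $r>0$, and the same identity shows that $-(A/\partial_rA)\partial_r$ solves \eqref{Y}. This is \ref{n1}.

Finally, let $\kappa(r)$ be smooth, nondecreasing, equal to $1+r^2$ near $K$ and constant near $\partial N$, and extend it to $V$ by this constant. Replace $\alpha$ by $\alpha/\kappa$, and so $A$ by $\kappa A$. Then \eqref{angular}, \ref{ob1} and \ref{n1} persist, and now $\partial_rA/r$ has a positive lower bound near $K$. It is also bounded above, because $A$ attains its minimum along $K$ and so $dA=0$ there. Away from $K$, \ref{n2} follows from compactness.
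\end{proof}

\section{Proofs of the key propositions}

We start with Proposition \ref{shrink}. Let $\dim M=2m+1\geq3$. On $\R^{2m}$ let $\omega$ be the standard symplectic form, $\lambda=\frac12\omega(z,dz)$ its radial primitive, and $B_\rho$ the closed ball of radius $\rho$ about $0$. A \emph{box} for a contact form $\sigma$ on $M$ is an embedded copy of $[-2,2]\times B_\rho$, for some $\rho>0$, on which
$$\sigma=dt+\lambda,\qquad (t,z)\in[-2,2]\times B_\rho.$$

\medskip\noindent
\textbf{Packing with boxes.}

\begin{lem}\label{pack}
If $\sigma$ is nondegenerate, there are finitely many pairwise disjoint boxes of total volume at least $\vol(\sigma)/7$.
\end{lem}

\begin{proof}
Put $v=\vol(\sigma)$. Let $\phi^t$ be the Reeb flow and write $\phi^I(E)=\bigcup_{t\in I}\phi^t(E)$. Let $P$ be the union of the finitely many closed orbits of period at most $6$. Since $\dim M>1$, it has measure zero.

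Let $p\notin P$. By Darboux's theorem $p$ is the centre of an embedded disc $D$, identified with a ball $B_\rho$ of radius at most $1$, on which $\sigma$ restricts to $\lambda$. As the flow preserves $\sigma$, the map
$$e:\R\times D\to M,\qquad e(t,z)=\phi^t(z),$$
satisfies $e^*\sigma=dt+\lambda$. So $e$ is an immersion, and for an interval $I$ and a Borel set $E\subset D$ the volume of $\phi^I(E)$ is at most $\operatorname{length}(I)\,|E|$, where $|E|=\int_E\omega^m$. Since $p\notin P$, the map $e$ is injective on $[-3,3]\times\{0\}$. We shrink $D$ so that it embeds $[-3,3]\times D$.

The open sets $\phi^{(-1,1)}(D^\circ)$ cover $M\setminus P$. Hence there are such discs $D_1,\dots,D_k$ for which $\bigcup_i\phi^{(-1,1)}(D_i^\circ)$ has volume at least $3v/4$. We choose compact sets $S_i\subset D_i$ one after another. The set
$$U_i=D_i^\circ\setminus\phi^{[-6,6]}(S_1\cup\dots\cup S_{i-1})$$
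is open in $D_i$. By Vitali's covering theorem it contains a finite, possibly empty, union $S_i$ of disjoint closed Euclidean balls with $|U_i\setminus S_i|\leq v/(8k)$. Each point of $D_i^\circ$ lies in $U_i\setminus S_i$ or in $\phi^{[-6,6]}(S_1\cup\dots\cup S_i)$, so
$$\bigcup_i\phi^{(-1,1)}(D_i^\circ)\subset\bigcup_i\phi^{[-1,1]}(U_i\setminus S_i)\cup\bigcup_i\phi^{[-7,7]}(S_i).$$
Comparing volumes gives $3v/4\leq v/4+14\sum_i|S_i|$, that is, $\sum_i|S_i|\geq v/28$.

The tubes $\phi^{[-3,3]}(B)$ over the chosen balls $B$ are pairwise disjoint. For balls in the same disc this holds by the injectivity of $e$, and for balls in different discs by the definition of $U_i$. If $B$ has centre $c$ and radius $\rho$, then
$$[-2,2]\times B_\rho\to M,\qquad(t,z)\mapsto e\big(t-\tfrac12\omega(c,z),\,c+z\big),$$
pulls $\sigma$ back to $dt+\lambda$. Since $|\omega(c,z)|\leq1$, it is an embedding into the tube over $B$. These boxes have total volume $4\sum_i|S_i|\geq v/7$.
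\end{proof}

\medskip\noindent
\textbf{Removing a fixed fraction of the volume.} Put $\delta=1/(7\cdot4^{m+1})$.

\begin{lem}\label{step}
If $\sigma$ is nondegenerate and $\Tmin(\sigma)>1$, there is a smooth function $H\geq1$ with
$$\Tmin(\sigma/H)>1\quad\text{and}\quad\vol(\sigma/H)\leq(1-\delta)\vol(\sigma).$$
\end{lem}

\begin{proof}
Fix an even smooth function $\chi:\R\to[0,1]$ supported in $(-1,1)$, with $\chi=1$ on $[-\frac12,\frac12]$ and $-3\leq\chi'\leq0$ on $[0,\infty)$. On each box $[-2,2]\times B_\rho$ of Lemma \ref{pack} put
$$H(t,z)=1+\chi(t/2)\,\chi(s),\qquad s=|z|/\rho,$$
and put $H=1$ outside the boxes. In a box we have $R_\sigma=\partial_t$, and the Liouville field of $(\sigma,t)$ is the radial field $\frac12z\cdot\partial_z$. By Lemma \ref{speed},
$$dt(R_{\sigma/H})=1+\chi(t/2)\big(\chi(s)-\tfrac s2\chi'(s)\big)\in\big[1,\tfrac72\big].$$
Moreover $R_{\sigma/H}=\partial_t$ near the boundary of the box, so no orbit enters or leaves through $(-2,2)\times\partial B_\rho$. An orbit of $R_{\sigma/H}$ that meets a box therefore crosses it from $t=-2$ to $t=2$ along an embedded arc, which takes time at least $8/7$. A closed orbit that meets no box is a closed orbit of $R_\sigma$ with the same period. Hence $\Tmin(\sigma/H)\geq\min\{8/7,\Tmin(\sigma)\}>1$.

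The volume form of $\sigma/H$ is $H^{-m-1}\sigma\wedge(d\sigma)^m$. The factor $H^{-m-1}$ is at most $1$ everywhere. It is at most $\frac12$ on $[-1,1]\times B_{\rho/2}$, which makes up the fraction $2^{-2m-1}$ of the volume of a box. So the volume drops by at least $\frac12\cdot2^{-2m-1}\cdot\frac17\vol(\sigma)=\delta\vol(\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shrink}]
Let $\mathcal A$ be the set of contact forms $\sigma<\sigma_0$ with $\Tmin(\sigma)>1$. It contains $c\sigma_0$ for constants $c<1$ close to $1$. It is $C^\infty$-open among the contact forms on $(M,\ker\sigma_0)$, because $\Tmin$ is lower semicontinuous. Let $v_0$ be the infimum of the volume on $\mathcal A$. By Lemma \ref{step},
$$v_0\leq(1-\delta)\vol(\sigma)$$
for every nondegenerate $\sigma\in\mathcal A$, and by Theorem \ref{generic} for every $\sigma\in\mathcal A$. Thus $v_0\leq(1-\delta)v_0$, so $v_0=0$.
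\end{proof}

\medskip\noindent
\textbf{Extending from the binding.}

\begin{proof}[Proof of Proposition \ref{extend}]
Let $\alpha_0$ be the contact form given by Lemma \ref{binding}, with $N$, $A$ and $Y$ as there. Properties \ref{n1} and \ref{n2} survive multiplication of $\alpha_0$ by a large constant. So we may assume that $\beta=\alpha_0|_K$ satisfies $\Tmin(\beta)>3$ and that, for some $a>0$,
\begin{equation}\label{before}
a\leq d\theta(R_{\alpha_0})\leq\pi\quad\text{on }V\setminus K.
\end{equation}
Put $\sigma_0=\beta/3$ and $C=2\pi/a$. Given $\sigma<\sigma_0$, write $\sigma=\beta/(1+g)$, where $g>2$ is a smooth function on $K$.

We first extend $g$ to a solution of $dG(Y)=G$. By \ref{n1}, the smooth function
$$G(q,z)=\frac{g(q)}{A(q,z)}$$
on $N$ solves this equation on $N\setminus K$. Let $\psi^t$ be the maximal flow of $Y$ on $V\setminus K$. In $N\setminus K$ the field $Y$ points radially inwards, so a trajectory meets $\partial N$ at most once, and transversely. The backward trajectories starting on $\partial N$ stay in the compact set $V\setminus\operatorname{int}N$ and so exist for all negative times. Hence
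$$W=N\cup\psi^{(-\infty,0]}(\partial N)$$
is open, and the rule $G(\psi^t(p))=e^tG(p)$ for $p\in\partial N$ extends $G$ to a smooth positive function on $W$ with $dG(Y)=G$ on $W\setminus K$. For large $T$ we have $G<\frac12$ outside the compact subset $N\cup\psi^{[-T,0]}(\partial N)$ of $W$.

By rounding the corner of $\max\{2,1+s\}$, choose a smooth convex function $f$ with $f(s)=2$ for $s\leq\frac12$ and $f(s)=1+s$ for $s\geq2$. On $[0,\infty)$ the function $f(s)-sf'(s)$ has derivative $-sf''(s)\leq0$, so it decreases from $2$ to $1$. Define
$$\alpha=\frac{\alpha_0}{H},\qquad H=\begin{cases}f(G)&\text{on }W,\\ 2&\text{on }V\setminus W.\end{cases}$$
The positive function $H$ is smooth, since $f(G)-2$ has compact support in $W$. On $K$ it equals $1+g$, so $\alpha|_K=\sigma$. The function $H-dH(Y)$ equals $f(G)-Gf'(G)$ on $W\setminus K$ and $2$ on $V\setminus W$, so it takes values in $[1,2]$. Lemma \ref{speed} and \eqref{before} give
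\begin{equation}\label{after}
a\leq d\theta(R_\alpha)\leq2\pi\quad\text{on }V\setminus K.
\end{equation}

All the claims follow from \eqref{after}. On $N\setminus K$ we have $d\theta(R_\alpha)=\operatorname{Im}\big(dz(R_\alpha)/z\big)$, which can be bounded only if $dz(R_\alpha)=0$ along $K$. So $R_\alpha$ is tangent to $K$, which is \ref{gs1}. Along every other orbit $\theta$ increases with speed between $a$ and $2\pi$. This gives \ref{gs2}, \ref{gs3} and $1\leq\tau\leq C$. Finally, by \eqref{wedge}, \eqref{after} and Stokes' theorem,
$$a\vol(\alpha)\leq\int_{V\setminus K}d\theta\wedge(d\alpha)^n=\int_0^{2\pi}\Big(\int_{F_c}(d\alpha)^n\Big)\,dc=2\pi\vol(\sigma).$$
Thus $\vol(\alpha)\leq C\vol(\sigma)$.
\end{proof}

\end{document}
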